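\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,mathtools,amssymb,geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{An Elementary Proof of the Smeary Central Limit Theorem\\ for Diffusion Means}
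\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the smeary central limit theorem for diffusion means due to Eltzner, Hansen, Huckemann and Sommer. It covers every real exponent $r\ge2$ and non-compact manifolds, with no added moment assumption. One weighted integral of a gradient controls the random part of the rescaled log-likelihood at all scales. One convexity inequality then gives the rate and the limit law together. No entropy bounds, chaining, peeling or argmax theorem are needed. We close with short arguments for the companion results on the diffusion time.
\end{abstract}

\section{Introduction}

For data on a curved space, a mean is usually defined by minimizing an expected loss. The squared geodesic distance leads to the Fr\'echet mean, whose central limit theorem (CLT) with rate $n^{-1/2}$ goes back to \citet{BP05}. If the expected loss is flatter than quadratic at its minimum, the sample mean converges more slowly. This effect, called \emph{smeariness}, was found on the circle by \citet{HH15} and treated in general by \citet{EH19}.

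\citet{EHHS23} took the negative logarithm of the heat kernel as the loss and called the minimizers \emph{diffusion means}. Their main asymptotic result, Theorem~4.5 of that paper, is a smeary CLT. They deduce it from \citet[Theorem~11]{EH19}, whose proof has three stages: a rate of convergence, a uniform expansion at that rate, and the identification of the minimizer. The rate comes from a peeling argument \citep[Theorem~5.52]{vdV98}. Both the rate and the expansion \citep[Corollary~5.53 and Lemma~19.31]{vdV98} rest on the maximal inequality under bracketing entropy, which is proved by chaining with truncation.

Recent work also uses empirical process theory. \citet{Cao26} obtains limit theorems that are uniform in the diffusion time on compact manifolds, assuming a positive definite Hessian in the CLT for the mean. \citet{Nak26} derives non-standard limits of Fr\'echet means from a CLT for the gradient of the Fr\'echet function, using bracketing and a moment of order greater than two.

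The proof given here measures the gradient of the rescaled random remainder in $L^{m+1}$ for the finite measure $(1+|h|)^{-m-1}dh$, where $m$ is the dimension. Since $m+1>m$, this norm bounds the remainder pointwise. Since $m+1\ge2$, it behaves on independent sums like a standard deviation. The remainder is then negligible by dominated convergence, on the whole rescaled chart, so no preliminary rate is needed. This paper provides:
\begin{enumerate}
\item A complete proof of the smeary CLT in two steps. Its only probabilistic inputs, beyond elementary facts, are Khintchine's inequality and the CLT in $\R^m$.
\item A proof that the local Lipschitz constant of the loss is square integrable. The theorem of \citet{EH19} requires this, and on a non-compact manifold it does not follow from smoothness alone.
\item Short proofs, independent of the first item, of the limits of diffusion means for small and large diffusion times.
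\end{enumerate}

The ingredients are known. The rescaling and the convex approximating function are those of \citet{EH19}. Weighted remainders and comparison with the minimizer of an approximation appear in \citet{Pol85}; see also \citet{HP93}. Our two auxiliary lemmas are forms of Morrey's inequality and of the type~2 property of $L^p$. \citet{Zin77} used type~2 to treat Lipschitz processes, and Sobolev inequalities are an established tool for likelihood fields, e.g.\ in \citet{Yos11}. The simplification lies in combining them through a single weighted norm. It uses the continuous differentiability of the loss, so we do not reprove the theorem of \citet{EH19} for losses that are differentiable only at the mean.

Section~2 fixes notation and states the heat kernel estimates that we quote. Section~3 recalls diffusion means and proves the integrability statement. Section~4 contains the CLT, followed by the results on the diffusion time. The two auxiliary lemmas are proved in the appendix.

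\section{Background}

\subsection{Differential Geometry}

Let $\cM$ be a complete connected Riemannian manifold of dimension $m$, with distance $d$ and Ricci curvature bounded below. This includes the manifolds of bounded sectional curvature considered by \citet{EHHS23}. The minimal heat kernel $p(x,y,t)$ of $\partial_t=\frac12\Delta$ is smooth, positive and symmetric in $x$ and $y$.

We quote the Gaussian bounds of \citet{LY86} type and the logarithmic gradient bound; see \citet[Proposition~3.1 and Theorem~1.4]{Li16} for both. For every $t_0>0$ there are $c,C>0$ such that, for all $x,y\in\cM$ and $0<t\le t_0$,
\begin{gather}
c\,\frac{d(x,y)^2}{t}-C\;\le\;-\ln\Big(p(x,y,t)\,\vol B(y,\sqrt t)\Big)\;\le\; C\,\frac{d(x,y)^2}{t}+C,\label{eq:gauss}\\
|\nabla_y\ln p(x,y,t)|\;\le\; C\Big(\frac{d(x,y)}{t}+\frac1{\sqrt t}\Big).\label{eq:grad}
\end{gather}
These enter the CLT only through Lemma~\ref{lem:envelope}, which is trivial if $\cM$ is compact.

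\subsection{Geometric Statistics}

Let $X,X_1,X_2,\dots$ be i.i.d.\ random points of $\cM$. To describe the fluctuation of an estimator $\mu_n$ around $\mu\in\cM$, identify $T_\mu\cM$ with $\R^m$ by an orthonormal basis and set
\begin{equation}\label{eq:xn}
x_n=\log_\mu(\mu_n)\quad\text{if $\mu_n$ is not in the cut locus of $\mu$},\qquad x_n=0\quad\text{otherwise}.
\end{equation}
If $\mu_n\to\mu$ in probability, then $x_n=o_\bP(1)$, and $\mu_n=\exp_\mu(x_n)$ with probability tending to one. Below, $|\cdot|$ is the Euclidean norm, and $c,C$ are positive constants that may change from line to line but do not depend on $n$.

\section{Diffusion means}

\begin{definition}[\citealp{EHHS23}]
For $t>0$ let
\[
L_t(y)=\E[-\ln p(X,y,t)],\qquad L_{t,n}(y)=-\frac1n\sum_{j=1}^n\ln p(X_j,y,t).
\]
The set $E_t$ of minimizers of $L_t$ is the \emph{diffusion $t$-mean set}, and the set $E_{t,n}$ of minimizers of $L_{t,n}$ is its sample version.
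\end{definition}

By \eqref{eq:gauss}, $L_t$ is well defined with values in $(-\infty,\infty]$. For fixed $t$ and $\mu$, and for $v\in\R^m$, we write
\[
q(v,x)=-\ln p(x,\exp_\mu v,t),\qquad F(v)=L_t(\exp_\mu v),\qquad F_n(v)=L_{t,n}(\exp_\mu v).
\]
Derivatives of $q$ are taken in $v$.

\begin{lemma}\label{lem:envelope}
If $L_t(\mu)<\infty$, then $D(x)=\sup_{|v|\le1}|\nabla q(v,x)|$ satisfies $\E[D(X)^2]<\infty$. Consequently $F$ is $C^1$ on the open unit ball, with $\nabla F(v)=\E[\nabla q(v,X)]$.
\end{lemma}

\begin{proof}
The first inequality in \eqref{eq:gauss}, with $y=\mu$, gives $\E[d(X,\mu)^2]<\infty$. The differential of $\exp_\mu$ is bounded on the unit ball, so \eqref{eq:grad} gives $D(x)\le C(1+d(x,\mu))$. The last assertion follows by dominated convergence.
\end{proof}

\section{Asymptotic analysis}

Put $k=m+1$. For an open ball $B\subset\R^m$ centered at $0$ and a function $g$ on $B$, define
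\[
\|g\|_B=\Big(\int_B|g|^k\,d\nu\Big)^{1/k},\qquad \nu(dh)=\frac{dh}{(1+|h|)^{k}}.
\]
Note that $\nu(\R^m)<\infty$. The constants in the next two lemmas depend only on $m$, and in particular not on $B$. Their short proofs are in Appendix~\ref{app}.

\begin{lemma}\label{lem:morrey}
If $w\in C^1(B)$ and $w(0)=0$, then $|w(h)|\le C(1+|h|)^2\sum_{i=1}^m\|\partial_iw\|_B$ for all $h\in B$.
\end{lemma}

\begin{lemma}\label{lem:type}
If $g_1,\dots,g_n$ are i.i.d.\ random continuous functions on $B$ with $\E[\sup_B g_1^2]<\infty$, then
\[
\E\Big\|\frac1{\sqrt n}\sum_{j=1}^n(g_j-\E g_j)\Big\|_B^2\le C\,\E\|g_1\|_B^2 .
\]
\end{lemma}

We can now prove Theorem~4.5 of \citet{EHHS23}.

\begin{theorem}[\textbf{Smeary CLT}]\label{thm:clt}
Let $t>0$ and $E_t=\{\mu\}$. Let $\mu_n\in E_{t,n}$ be a measurable selection with $\mu_n\to\mu$ in probability, and define $x_n$ by \eqref{eq:xn}. Suppose that for some real $r\ge2$, some $R\in SO(m)$ and non-zero numbers $T_1,\dots,T_m$,
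\begin{equation}\label{eq:taylor}
F(v)-F(0)=\sum_{i=1}^mT_i|(Rv)_i|^r+o(|v|^r)\qquad(v\to0).
\end{equation}
Write $V(v)=(v_i|v_i|^{r-2})_{i=1}^m$, $T=\diag(T_1,\dots,T_m)$ and $\Sigma=\Cov[R\,\nabla q(0,X)]$. Then
\[
\sqrt n\,V(Rx_n)\overset{\cD}{\longrightarrow}\cN\Big(0,\frac1{r^2}\,T^{-1}\Sigma\,T^{-1}\Big).
\]
\end{theorem}

\begin{proof}
Rotating the basis, we may assume that $R$ is the identity. As $F(0)$ is finite, Lemma~\ref{lem:envelope} applies. Since $0$ minimizes $F$, all $T_i$ are positive and $\E[\nabla q(0,X)]=0$. Hence
\[
G_n:=\frac1{\sqrt n}\sum_{j=1}^n\nabla q(0,X_j)\overset{\cD}{\longrightarrow}\cN(0,\Sigma).
\]
Let $a_n=n^{-1/(2r-2)}$, so that $a_n^{1-r}=\sqrt n$, and let $B_n=\{h:|h|<1/a_n\}$. Define
\begin{gather*}
H(h)=\sum_{i=1}^mT_i|h_i|^r,\qquad \Phi_n(h)=H(h)+\langle G_n,h\rangle,\\
W_n(h)=a_n^{-r}\big((F_n-F)(a_nh)-(F_n-F)(0)\big)-\langle G_n,h\rangle\qquad(h\in B_n).
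\end{gather*}
Write the error in \eqref{eq:taylor} as $|v|^r\eps(v)$, where $\eps(v)\to0=\eps(0)$ as $v\to0$. For $h\in B_n$ we then have the identity
\begin{equation}\label{eq:decomp}
a_n^{-r}\big(F_n(a_nh)-F_n(0)\big)=\Phi_n(h)+W_n(h)+|h|^r\eps(a_nh).
\end{equation}

\emph{Step 1: the random remainder.} We claim that
\begin{equation}\label{eq:eta}
\eta_n:=\sup_{h\in B_n}\frac{|W_n(h)|}{(1+|h|)^2}=o_\bP(1).
\end{equation}
For each $i$,
\[
\partial_iW_n=\frac1{\sqrt n}\sum_{j=1}^n(g_{n,j}-\E g_{n,j}),\qquad g_{n,j}(h)=\partial_iq(a_nh,X_j)-\partial_iq(0,X_j).
\]
The function $g_{n,1}$ tends to zero pointwise and is bounded by $2D(X_1)$ on $B_n$. Dominated convergence, first for the finite measure $\nu$ and then for $\bP$, gives $\E\|g_{n,1}\|_{B_n}^2\to0$. By Lemma~\ref{lem:type}, $\E\|\partial_iW_n\|_{B_n}^2\to0$. As $W_n(0)=0$, Lemma~\ref{lem:morrey} yields \eqref{eq:eta}.

\emph{Step 2: comparison of minimizers.} Let $h_n=x_n/a_n$. The convex function $\Phi_n$ is minimized at the point $u_n$ given by
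\begin{equation}\label{eq:un}
V(u_n)=-\tfrac1r\,T^{-1}G_n .
\end{equation}
In particular $u_n=O_\bP(1)$. Since $r\ge2$, real numbers $\alpha,\beta$ satisfy Clarkson's inequality
\begin{equation}\label{eq:clarkson}
\Big|\frac{\alpha+\beta}2\Big|^r+\Big|\frac{\alpha-\beta}2\Big|^r\le\Big(\frac{|\alpha|^2+|\beta|^2}2\Big)^{r/2}\le\frac{|\alpha|^r+|\beta|^r}2 .
\end{equation}
Using the minimality of $u_n$, and then \eqref{eq:clarkson} in each coordinate, we get
\[
\Phi_n(h_n)-\Phi_n(u_n)\ge\Phi_n(h_n)+\Phi_n(u_n)-2\Phi_n\Big(\frac{h_n+u_n}2\Big)\ge2H\Big(\frac{h_n-u_n}2\Big)\ge c\,|h_n-u_n|^r .
\]
With probability tending to one, $h_n,u_n\in B_n$ and $\exp_\mu(x_n)=\mu_n$, so that $F_n(a_nh_n)\le F_n(a_nu_n)$. On this event, \eqref{eq:decomp} and $r\ge2$ give
\[
c\,|h_n-u_n|^r\le\Phi_n(h_n)-\Phi_n(u_n)\le C\delta_n\big(1+|u_n|^r+|h_n-u_n|^r\big),
\]
where $\delta_n=\eta_n+|\eps(x_n)|+|\eps(a_nu_n)|=o_\bP(1)$. When $C\delta_n\le c/2$, the last term can be absorbed on the left. Therefore $h_n-u_n=o_\bP(1)$. As $V$ is uniformly continuous on bounded sets, \eqref{eq:un} gives
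\[
\sqrt n\,V(x_n)=V(h_n)=V(u_n)+o_\bP(1)=-\tfrac1r\,T^{-1}G_n+o_\bP(1),
\]
which proves the theorem.
\end{proof}

\begin{remark}
The covariance in \citet{EHHS23} is written without the factor $R$. It agrees with ours when the gradient is expressed in the same rotated coordinates as $Rx_n$.
\end{remark}

\begin{example}
Let $X$ be concentrated on two antipodal points $\pm\mu$ of the sphere $\cS^m$, as in \citet[Example~7]{EHHS23}. Then $F$ is rotationally symmetric, so its leading term at a minimum $\mu$ has the form $H(v)=\tau|v|^r$ with $\tau>0$. For $m\ge2$ and $r>2$ this is not of the form \eqref{eq:taylor}. However, \eqref{eq:clarkson} also holds for Euclidean vectors, by the parallelogram law. The same proof, with $V(v)=|v|^{r-2}v$ and $T=\tau\,\mathrm{id}$, therefore gives
$\sqrt n\,|x_n|^{r-2}x_n\overset{\cD}{\to}\cN(0,(r\tau)^{-2}\Cov[\nabla q(0,X)])$.
\end{example}

The remaining three theorems of \citet{EHHS23} concern the diffusion time $t$. We treat them briefly. Nothing below is used in the proof of the CLT.

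\subsection{Small $t$ asymptotics}

Let $E_0$ be the set of Fr\'echet means, i.e.\ of minimizers of $y\mapsto\E[d(X,y)^2]$. We use Varadhan's formula: $-2t\ln p(x,y,t)\to d(x,y)^2$ as $t\to0$, uniformly on compact sets \citep[Theorem~5.2.1]{Hsu02}.

\begin{prop}
If $\E[d(X,o)^2]<\infty$ for some $o\in\cM$, then $E_0$ is non-empty and compact, and $\sup_{y\in E_t}d(y,E_0)\to0$ as $t\to0$.
\end{prop}

\begin{proof}
Put $\rho_t=-2t\ln p(\cdot,\cdot,t)$, $\rho_0=d^2$ and $J_t(y)=\E[\rho_t(X,y)]$. For $0<t\le1$, Bishop--Gromov comparison gives $c\,t^{m/2}e^{-Cd(o,y)}\le\vol B(y,\sqrt t)\le C$. By \eqref{eq:gauss}, uniformly in $t\in[0,1]$,
\[
c\,d(x,y)^2-C\big(1+d(o,y)\big)\le\rho_t(x,y)\le C\big(1+d(x,y)^2\big).
\]
By Varadhan's formula and dominated convergence, $J$ is continuous on $[0,1]\times\cM$. Moreover $J_t(y)\ge c\,d(o,y)^2-C$ and $J_t(o)\le C$. So the sets $E_t$, $t\in[0,1]$, are non-empty closed subsets of one compact set. If $t_j\to0$ and $E_{t_j}\ni y_j\to y$, then passing to the limit in $J_{t_j}(y_j)\le J_{t_j}(z)$ for each $z$ shows $y\in E_0$. The claim follows by compactness.
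\end{proof}

The tightness hypothesis of \citet[Theorem~4.7]{EHHS23} implies $\E[d(X,o)^2]<\infty$. Under the standing curvature assumption we thus recover all conclusions of that theorem.

\subsection{Large $t$ asymptotics on spheres}

For $\cS^m\subset\R^{m+1}$, the extrinsic mean is $e=\E[X]/|\E[X]|$ if $\E[X]\ne0$. The next statement is Theorem~3.2 of \citet{EHHS23}, with a rate.

\begin{prop}
Let $\cM=\cS^m$ with $m\ge1$ and $\E[X]\neq0$. Then $\sup_{y\in E_t}|y-e|^2=O(e^{-mt/2})$ as $t\to\infty$.
\end{prop}

\begin{proof}
The expansion in zonal harmonics reads $\vol(\cS^m)\,p(x,y,t)=\sum_{l\ge0}e^{-l(l+m-1)t/2}Z_l(\langle x,y\rangle)$. Here $Z_0=1$, $Z_1(z)=(m+1)z$, and $\sup_{[-1,1]}|Z_l|$ grows at most polynomially in $l$. With $s=e^{-mt/2}$, the terms $l\ge2$ sum to $O(s^2)$. Hence, uniformly in $y$,
\[
L_t(y)=\ln\vol(\cS^m)-(m+1)\,s\,\langle\E[X],y\rangle+O(s^2).
\]
For $y\in E_t$, the inequality $L_t(y)\le L_t(e)$ gives $\frac12|\E[X]|\,|y-e|^2=\langle\E[X],e-y\rangle\le Cs$.
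\end{proof}

If $\E[X]=0$, the extrinsic mean set is the whole sphere and contains every $E_t$. Two-sided Hausdorff convergence can then fail: for equal masses at two poles and large $t$, $E_t$ is the equator \citep[Example~6]{EHHS23}.

\subsection{Joint estimation of $\mu$ and $t$}

Let $\cM$ be compact, as in the definition of smeariness in \citet{EHHS23}. We carry out the computation of their Theorem~4.8 directly in the location variable. The heat equation says that $f=-\ln p$ satisfies $2\partial_tf=\Delta_yf-|\nabla_yf|^2$. Taking expectations at a joint minimizer $(\mu,t)$ of $L_t(y)$ gives
\[
\Delta L_t(\mu)=\E\big[|\nabla q(0,X)|^2\big]=\tr\Sigma .
\]
So unless $\nabla q(0,X)=0$ almost surely, the Hessian of $L_t$ at $\mu$ is non-zero, and \eqref{eq:taylor} can hold only with $r=2$. Their Theorem~4.8 is stated with the gradient in the data variable. On spheres the two gradients have the same norm; on a general compact manifold we claim only the identity displayed here.

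\appendix
\section{Auxiliary Results}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:morrey}]
Let $h\ne0$, let $A\subset B$ be the closed ball of radius $|h|$ about $0$, and let $\bar w$ be the average of $w$ over $A$. For $b\in A$ and $0<s\le1$, the map $z\mapsto b+s(z-b)$ sends $A$ into itself and has Jacobian $s^m$. Integrating along segments and applying H\"older's inequality in $z$,
\begin{align*}
|w(b)-\bar w|&\le2|h|\int_0^1\frac1{\vol A}\int_A|\nabla w(b+s(z-b))|\,dz\,ds\\
&\le2|h|\int_0^1\Big(\frac1{s^m\vol A}\int_A|\nabla w|^k\,dz\Big)^{1/k}ds
=C|h|^{1/k}\Big(\int_A|\nabla w|^k\,dz\Big)^{1/k},
\end{align*}
since $1-m/k=1/k>0$. On $A$ we have $dz\le(1+|h|)^k\,\nu(dz)$, so the right-hand side is at most $C(1+|h|)^2\sum_i\|\partial_iw\|_B$. Now take $b=h$ and $b=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:type}]
We use Khintchine's inequality: for independent uniform signs $\sigma_j$ and real $b_j$, $\E|\sum_j\sigma_jb_j|^k\le C_k(\sum_jb_j^2)^{k/2}$. Let $\xi_j=g_j-g_j'$, where $(g_j')$ is an independent copy of $(g_j)$, and take the signs independent of both. Jensen's inequality and the symmetry of the $\xi_j$ give
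\[
\E\Big\|\sum_j(g_j-\E g_j)\Big\|_B^2\le\E\Big\|\sum_j\xi_j\Big\|_B^2=\E\Big\|\sum_j\sigma_j\xi_j\Big\|_B^2 .
\]
Condition on the $\xi_j$. As $k\ge2$, Jensen's inequality, Khintchine's inequality at each point, and the triangle inequality in $L^{k/2}(\nu)$ give, in this order,
\[
\E_\sigma\Big\|\sum_j\sigma_j\xi_j\Big\|_B^2
\le\Big(\int_B\E_\sigma\Big|\sum_j\sigma_j\xi_j\Big|^kd\nu\Big)^{2/k}
\le C\Big(\int_B\Big(\sum_j\xi_j^2\Big)^{k/2}d\nu\Big)^{2/k}
\le C\sum_j\|\xi_j\|_B^2 .
\]
Finally, $\E\|\xi_j\|_B^2\le4\,\E\|g_1\|_B^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bhattacharya and Patrangenaru(2005)]{BP05}
Bhattacharya, R. and V. Patrangenaru (2005). Large sample theory of intrinsic and extrinsic sample means on manifolds II. \emph{Ann. Statist.} 33, 1225--1259.

\bibitem[Cao(2026)]{Cao26}
Cao, Y. (2026). Uniform limit theorems for diffusion means on compact Riemannian manifolds. arXiv:2601.02832.

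\bibitem[Eltzner et~al.(2023)]{EHHS23}
Eltzner, B., P. E. H. Hansen, S. F. Huckemann, and S. Sommer (2023). Diffusion means in geometric spaces. \emph{Bernoulli} 29, 3141--3170. Numbering as in arXiv:2105.12061.

\bibitem[Eltzner and Huckemann(2019)]{EH19}
Eltzner, B. and S. F. Huckemann (2019). A smeary central limit theorem for manifolds with application to high-dimensional spheres. \emph{Ann. Statist.} 47, 3360--3381. Numbering as in arXiv:1801.06581.

\bibitem[Hjort and Pollard(1993)]{HP93}
Hjort, N. L. and D. Pollard (1993). Asymptotics for minimisers of convex processes. Preprint, arXiv:1107.3806.

\bibitem[Hotz and Huckemann(2015)]{HH15}
Hotz, T. and S. Huckemann (2015). Intrinsic means on the circle: uniqueness, locus and asymptotics. \emph{Ann. Inst. Statist. Math.} 67, 177--193.

\bibitem[Hsu(2002)]{Hsu02}
Hsu, E. P. (2002). \emph{Stochastic Analysis on Manifolds}. American Mathematical Society.

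\bibitem[Li and Yau(1986)]{LY86}
Li, P. and S.-T. Yau (1986). On the parabolic kernel of the Schr\"odinger operator. \emph{Acta Math.} 156, 153--201.

\bibitem[Li(2016)]{Li16}
Li, X.-D. (2016). Hamilton's Harnack inequality and the $W$-entropy formula on complete Riemannian manifolds. \emph{Stochastic Process. Appl.} 126, 1264--1283. Numbering as in arXiv:1303.1242.

\bibitem[Nakabayashi(2026)]{Nak26}
Nakabayashi, Y. (2026). Gaussian fluctuations of the gradient of the Fr\'echet function and nonstandard asymptotics of sample Fr\'echet means. arXiv:2610.28301.

\bibitem[Pollard(1985)]{Pol85}
Pollard, D. (1985). New ways to prove central limit theorems. \emph{Econometric Theory} 1, 295--313.

\bibitem[van~der Vaart(1998)]{vdV98}
van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

\bibitem[Yoshida(2011)]{Yos11}
Yoshida, N. (2011). Polynomial type large deviation inequalities and quasi-likelihood analysis for stochastic differential equations. \emph{Ann. Inst. Statist. Math.} 63, 431--479.

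\bibitem[Zinn(1977)]{Zin77}
Zinn, J. (1977). A note on the central limit theorem in Banach spaces. \emph{Ann. Probab.} 5, 283--286.

\end{thebibliography}

\end{document}
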